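\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathcal A}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\NN}{\mathcal N}
\newcommand{\PP}{\mathcal P}
\newcommand{\EE}{\mathbb E}
\newcommand{\1}{\mathbf 1}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\El}{E_{\mathrm l}}
\newcommand{\Eu}{E_{\mathrm u}}
\newcommand{\X}{\mathsf X}
\newcommand{\Z}{\mathsf Z}

\title{The reliability function of quantum information decoupling\\ above the critical rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
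The reliability function of catalytic quantum information decoupling is known up to a critical rate. We determine it on a strictly larger interval for every non-product state that dominates a positive multiple of the product of its marginals. The reference system may be any von Neumann algebra, and in finite dimensions all faithful non-product states are covered. On the new interval the convex-split lower bound is exact. For weakly correlated states the interval is longer than the previously known one by an unbounded factor. When the controlled marginal is maximally mixed, we locate its endpoint asymptotically within a factor of two.

We then show that no computable formula covers all states and all rates. Even for density matrices with rational entries, no algorithm approximates the reliability function within additive error one.
\end{abstract}

\section{Introduction}

Quantum information decoupling asks how much of a system has to be discarded before the remainder becomes independent of a reference. It is the mechanism behind state merging \cite{HOW,ADHW}. When an uncorrelated catalyst is allowed, its one-shot cost is described by the smooth max-information, and convex splitting attains this cost \cite{ADJ,MBDRC}.

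The reliability function $E(\rho,r)$ is the best exponent of the decoupling error for $\rho^{\ot n}$ at cost $nr$. Li and Yao \cite{LY} bounded it below and above by
\[
\El(\rho,r)=\max_{0\le s\le1}s\Bigl(r-\tfrac12I_{1+s}\Bigr),
\qquad
\Eu(\rho,r)=\sup_{s\ge0}s\Bigl(r-\tfrac12I_{1+s}\Bigr),
\]
where $I_\alpha$ is the sandwiched R\'enyi mutual information. Lin, Qiu and Zhang \cite{LQZ} proved the same bounds when the reference is an arbitrary von Neumann algebra. The bounds agree up to the critical rate
\[
R^\sharp=\frac12\,\frac{d}{ds}\bigl(sI_{1+s}\bigr)\Big|_{s=1}
\]
and separate above it. Recent tightness results for decoupling without a catalyst also stop at a critical rate \cite{BCY,Yam}.

The same difficulty occurs in classical channel coding. There, the straight-line bound of Shannon, Gallager and Berlekamp \cite{SGB} interpolates between converse bounds at two rates. Barg and McGregor \cite{BM} combined it with estimates of distance distributions and obtained the exact exponent past the critical rate for a range of binary symmetric channels. We are not aware of a comparable result for decoupling.

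Our first result passes the critical rate. Let $\rho$ be a non-product state with $\rho\ge\mu\,\rho_\M\ot\rho_\HH$ for some $\mu>0$. Theorem~\ref{thm:main} gives an explicit $c(\rho)>0$ such that
\[
E(\rho,r)=r-\tfrac12I_2,\qquad R^\sharp\le r\le R^\sharp+c(\rho).
\]
Some hypothesis is needed, because pure states attain the upper bound instead. Our general value of $c(\rho)$ is very small, but the true gain can be large. For weakly correlated states $R^\sharp=O(I_2)$, whereas Theorem~\ref{thm:weak} shows that the formula holds up to
\[
r=\bigl(\tfrac14-o(1)\bigr)I_2\ln(1/I_2).
\]
If $\rho_\HH$ is maximally mixed, it fails beyond $(\frac12+o(1))I_2\ln(1/I_2)$.

The proof replaces $\rho$ by an auxiliary state with the same $I_2$ and a larger critical rate. The replacement is not a channel, so data processing does not apply to it. It preserves a quadratic norm, however, and an entropy estimate lets us compare that norm with the purified distance without exponential loss. Using auxiliary states on only a fraction of the copies is an adaptation of the straight-line idea. The use of auxiliary qubit states with a prescribed quadratic statistic is related to the classical--quantum channel method of Alrabiah and Guruswami for binary codes \cite{AG}.

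One would like a formula for all states and all rates. Theorem~\ref{thm:uncomp} shows that no computable one exists. Its proof rests on $\mathrm{MIP}^*=\mathrm{RE}$ \cite{JNVWY} and on Harris's reduction to quantum graph colouring \cite{Harris}. Earlier uncomputability results concern the classical reliability function of channels specified by computable real numbers \cite{BD}, and one-shot entanglement-assisted zero-error capacity \cite{BMZ}. Here the input is an exact rational matrix and the quantity is asymptotic.

Section~\ref{sec:pre} fixes notation and records the results we use. Section~\ref{sec:main} proves the formula above the critical rate. Section~\ref{sec:weak} treats weakly correlated states, and Section~\ref{sec:uncomp} proves uncomputability.

\section{Preliminaries}\label{sec:pre}

\subsection{Catalytic decoupling}

All logarithms are natural. Let $\M$ be a von Neumann algebra, let $\HH$ have dimension $d<\infty$, and let $\rho$ be a normal state on $\M\bar\ot\mathcal B(\HH)$. Put $\bar\rho=\rho_\M\ot\rho_\HH$. We write $D_\alpha=\frac1{\alpha-1}\ln Q_\alpha$ for the sandwiched R\'enyi divergence, $D$ for the relative entropy, and
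\[
I_\alpha=I_\alpha(\rho)=\min_{\sigma_\HH}D_\alpha(\rho\Vert\rho_\M\ot\sigma_\HH),
\qquad \psi(s)=sI_{1+s}.
\]
The purified distance is $P=\sqrt{1-F^2}$, where $F$ is the fidelity. The Bures distance of positive functionals is $d_B(\xi,\xi')=(\xi(\1)+\xi'(\1)-2F(\xi,\xi'))^{1/2}$. It decreases under trace non-increasing completely positive maps. We often use the inequality
\begin{equation}\label{eq:dim}
Z\le(\dim\LL)\,(\tr_\LL Z)\ot\1_\LL,\qquad Z\ge0 .
\end{equation}

A protocol consists of a finite-dimensional catalyst $\mathcal K$ in a state $\eta$ and a unitary $U:\HH\ot\mathcal K\to\HH'\ot\LL$. Its cost is $\ln\dim\LL$. Its error is
\[
\min_{\omega_{\HH'}}P\bigl(\tr_\LL U(\rho\ot\eta)U^*,\ \rho_\M\ot\omega_{\HH'}\bigr).
\]
If $\eps_n$ is the infimum of the errors for $\rho^{\ot n}$ at cost at most $nr$, then $E(\rho,r)=\limsup_n-\frac1n\ln\eps_n$. Allowing $U$ to be an isometry changes nothing, since the catalyst can be enlarged by a pure state. We therefore cut down to supports and assume that both marginals of $\rho$ are faithful. Then \eqref{eq:dim} gives $\rho\le c\bar\rho$ for some finite $c$.

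We use the following results of \cite{LQZ}; for matrix algebras see \cite{LY}.
\begin{itemize}
\item[(F1)] The function $\psi$ is convex. One has $E\ge\El$ for all $r\ge0$, and $E\le\Eu$ for $r\ne\frac12I_\infty$ \cite[Theorem 6 and its proof]{LQZ}.
\item[(F2)] Let $\delta_n(b)$ be the infimum of $P(\rho^{\ot n},\rho')$ over subnormalized $\rho'$ such that $\rho'\le e^{nb}\rho_\M^{\ot n}\ot\sigma$ for some state $\sigma$ on $\HH^{\ot n}$. For $b\ne I_\infty$,
\[
\lim_n-\tfrac1n\ln\delta_n(b)^2=\sup_{s\ge0}\{sb-\psi(s)\}.
\]
If $\M$ is semifinite, then $\delta_n(b)^2\le4\tr(\rho^{\ot n}-e^{nb}\rho_\M^{\ot n}\ot\sigma)_+$ for every $\sigma$ \cite[Theorem 9 and Corollary 1]{LQZ}.
\item[(F3)] Applying a uniform mixture of $M$ unitaries to $\HH\ot\mathcal K$ is equivalent to a protocol of cost $\frac12\ln M$, up to rounding of dimensions \cite[Section 4]{LQZ}. Dephasing by $M$ orthogonal projections is such a mixture.
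\end{itemize}
We read $R^\sharp=\frac12\psi'(1)$ as a left derivative. By Lemma~\ref{lem:crit} below, it is a true derivative whenever $\M$ is finite-dimensional. Since $2R^\sharp\le I_\infty$, (F1) gives $E=\El$ for $r<R^\sharp$. For $r\ge R^\sharp$ one has $\El=r-\frac12I_2$.

\subsection{Reduction to finite algebras}

Call $\rho$ \emph{regular} if $\M$ carries a faithful normal finite trace and both marginals have bounded densities with bounded inverses. We then identify functionals with their densities and write $\tr$ for all product traces. The density of a regular state is bounded.

\begin{lemma}\label{lem:approx}
There are regular states $\rho_i$, each obtained from $\rho$ by a channel on the reference, such that
\[
I_\alpha(\rho_i)\to I_\alpha(\rho)\ \ (\alpha>1),\qquad
Q_2(\rho_i\Vert\bar\rho_i)\to Q_2(\rho\Vert\bar\rho),\qquad
\|\rho_i-\bar\rho_i\|_1\to\|\rho-\bar\rho\|_1 .
\]
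Moreover $E(\rho,r)\le E(\rho_i,r)$, $\El(\rho_i,r)\to\El(\rho,r)$, and $\liminf_iR^\sharp(\rho_i)\ge R^\sharp(\rho)$. Order relations between multiples of $\rho$ and $\bar\rho$ pass to $\rho_i$ and $\bar\rho_i$.
\end{lemma}

\begin{proof}
We follow \cite[Section 2.3]{LQZ}. The Haagerup--Junge--Xu theorem \cite{HJX} embeds $\M$, with a normal conditional expectation, in an algebra generated by an increasing sequence of subalgebras with faithful normal finite traces. Lift $\rho$ and restrict it to these subalgebras. For fixed $\sigma_\HH$, the divergences increase to their original values by martingale convergence \cite[Theorem 3.1]{HM}. They are lower semicontinuous on the compact set of states $\sigma_\HH$, so their minima converge. The norms converge by Kaplansky's density theorem.

On a finite algebra, take $e=\1_{[1/j,j]}(\rho_\M)$ and apply the channel $x\mapsto(exe,\tr((\1-e)x))$. The outputs are regular after zero summands are dropped, and they converge in norm to $\rho\oplus0$. Data processing and lower semicontinuity give convergence of the same quantities.

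Choose a diagonal sequence that works for rational $\alpha$. Convexity of $\psi$ extends the convergence to all $\alpha$ and gives the assertions about $\El$ and $R^\sharp$. The remaining assertions follow from data processing and positivity.
\end{proof}

\subsection{Tests at the critical rate}

For a test $0\le Y\le\1$, write $q(Y)$ for the maximum of $(\rho_\M^{\ot n}\ot\sigma)(Y)$ over all states $\sigma$ on $\HH^{\ot n}$. It is the norm of the positive matrix $(\rho_\M^{\ot n}\ot\mathrm{id})(Y)$, so it is multiplicative on product tests. For other bipartite states we define $q$ with their own reference marginals.

\begin{lemma}\label{lem:test}
Let $\rho$ be regular and put $b=2R^\sharp$. There are tests $Y_n$ such that $p_n=\rho^{\ot n}(Y_n)$ satisfies
\begin{equation}\label{eq:test}
p_n\ge e^{-n(b-I_2)-o(n)},\qquad q(Y_n)\le p_n\,e^{-nb+o(n)} .
\end{equation}
\end{lemma}

\begin{proof}
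Fix $b'<b$. Then $b'<I_\infty$, and $\sup_s\{sb'-\psi(s)\}\le b-I_2$ by convexity. By (F2) and the minimax theorem,
\[
\max_Y\bigl\{\rho^{\ot n}(Y)-e^{nb'}q(Y)\bigr\}
=\min_\sigma\tr\bigl(\rho^{\ot n}-e^{nb'}\rho_\M^{\ot n}\ot\sigma\bigr)_+
\ge e^{-n(b-I_2)-o(n)} .
\]
Take a maximizing test and let $b'\uparrow b$ sufficiently slowly with $n$.
\end{proof}

\begin{lemma}\label{lem:crit}
Let $\rho$ be regular and let $\sigma$ attain the minimum in $I_2$. Put
\[
\theta=\rho_\M\ot\sigma,\qquad y=\theta^{-1/4}\rho\,\theta^{-1/4},\qquad Q=\tr y^2=e^{I_2},\qquad \varrho=y^2/Q .
\]
Then $\psi$ is differentiable at $1$, and $4R^\sharp=D(\varrho\Vert\theta)+I_2$.
\end{lemma}

\begin{proof}
The state $\sigma$ is faithful because $I_2<\infty$. Differentiating $Q_\alpha(\rho\Vert\theta)=\tr(\theta^{\frac{1-\alpha}{2\alpha}}\rho\,\theta^{\frac{1-\alpha}{2\alpha}})^\alpha$ at $\alpha=2$ gives
\[
\tr(y^2\ln y)-\tfrac12\tr(y^2\ln\theta)=\tfrac12Q\bigl(D(\varrho\Vert\theta)+I_2\bigr).
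\]
The function $\ln Q_{1+s}(\rho\Vert\theta)$ lies above the convex function $\psi$ and touches it at $s=1$. Hence $\psi$ is differentiable there, with the same derivative.
\end{proof}

\section{The reliability function above the critical rate}\label{sec:main}

This section proves the following theorem.

\begin{theorem}\label{thm:main}
Let $\M$ be any von Neumann algebra and let $\HH$ be finite-dimensional. Suppose that
\[
\mu\bar\rho\le\rho\le\mu^{-1}\bar\rho\quad\text{for some }\mu>0,
\qquad \nu=\|\rho-\bar\rho\|_1>0 .
\]
Then
\[
E(\rho,r)=\max_{0\le s\le1}s\Bigl(r-\tfrac12I_{1+s}\Bigr)
\qquad\text{for}\quad 0\le r\le R^\sharp+\exp\bigl(-20\,\mu^{-5}\nu^{-2}\bigr).
\]
\end{theorem}

The inequality $\rho\le\mu^{-1}\bar\rho$ is automatic for small $\mu$. In finite dimensions the theorem thus applies to every faithful non-product state, and it shows that $E<\Eu$ immediately above $R^\sharp$.

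\begin{remark}
The hypothesis cannot simply be dropped. For a pure state, $I_{1+s}=2H_{1/(1+2s)}(\rho_\HH)$ in terms of the R\'enyi entropy \cite{LY}. Thus $\Eu$ is half the classical source-coding exponent of the spectrum of $\rho_\HH$. Compressing $\HH^{\ot n}$ into $\LL$ attains this exponent, so $E>\El$ for all $r>R^\sharp$.
\end{remark}

\subsection{An entropy estimate for large likelihood ratios}

Throughout this section $0<a<1$ and $v=a^2/(1-a)$. In a finite algebra with trace $\tau$, put
\[
\bar D(H\Vert H')=\tau(H\ln H-H\ln H'-H+H')\ge0
\]
for positive invertible $H,H'$. If $\EE$ is a $\tau$-preserving conditional expectation and $\EE H'=H'$, then
\begin{equation}\label{eq:pyth}
\bar D(H\Vert H')=\bar D(H\Vert\EE H)+\bar D(\EE H\Vert H').
\end{equation}

\begin{lemma}\label{lem:compare}
Let $F,F'$ be positive and invertible, with $(1-a)F'\le F\le(1+a)F'$. Let $\Phi>0$ be increasing and let $\varphi\ge0$, both continuous on an interval containing the two spectra. Suppose that
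\[
\tfrac12\Phi(s)\ln^2\frac{\Phi(s)}{\Phi(s')}\le\varphi(s)\frac{(s-s')^2}{ss'}\qquad\text{whenever }s'\le s .
\]
Then $\bar D(\Phi(F)\Vert\Phi(F'))\le v\,\tau(\varphi(F)+\varphi(F'))$.
\end{lemma}

\begin{proof}
Use the positive measure $\lambda(S\times S')=\tau(\1_S(F)\1_{S'}(F'))$, as in \cite{NS}. Taylor's formula gives $x\ln(x/x')-x+x'\le\frac12\max(x,x')\ln^2(x/x')$. Therefore
\[
\bar D(\Phi(F)\Vert\Phi(F'))\le\int\bigl(\varphi(s)+\varphi(s')\bigr)\Bigl(\frac s{s'}+\frac{s'}s-2\Bigr)\,d\lambda(s,s').
\]
The term containing $\varphi(s)$ equals $\tau(\varphi(F)(z+z^{-1}-2))$, where $z=F^{1/2}F'^{-1}F^{1/2}$. The spectrum of $z$ lies in $[1-a,1+a]$, so $z+z^{-1}-2\le v$. For the other term use $z=F'^{-1/2}FF'^{-1/2}$.
\end{proof}

The function
\[
\Psi(s)=\frac{(s-1)^2}{s+1}=s-3+\frac4{s+1}
\]
is operator convex on $[0,\infty)$ and is at most $2(\sqrt s-1)^2$. The next lemma bounds a quadratic error by the error measured with $\Psi$, after a small projection has been removed. The exponential factor affects only the removed part.

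\begin{lemma}\label{lem:iso}
Let $(\A,\tau)$ be a finite algebra with $\tau(\1)\le1$. Let $\EE_1,\dots,\EE_m$ be commuting $\tau$-preserving conditional expectations, with product $\EE_*$. Suppose that $f\in\A_+$ satisfies
\[
(1-a)\EE_if\le f\le(1+a)\EE_if,\qquad 1\le i\le m,
\]
and put $h=\tau(\Psi(f))$. For every $N\ge1$ there is a projection $G$ in the range of $\EE_*$ such that
\[
\tau(f(\1-G))\le50\,e^{8mv}h,\qquad
\tau\bigl((GfG-G)^2\bigr)\le C(1+mv)N^2(h+e^{-N}),
\]
where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
\emph{Step 1: the projection.}
Put $\zeta=\frac16e^{-8mv-1}$ and $G=\1_{[0,\zeta]}(\EE_*\Psi(f))$. Then $\tau(\1-G)\le h/\zeta$. Since $f\le3+\Psi(f)$, the first estimate follows.

In the corner $G\A G$, operator convexity gives $\Psi(GfG)\le G\Psi(f)G$. The expectations restrict to this corner, and $GfG$ satisfies the same order relations as $f$. Passing to the corner, we may assume that $\EE_*\Psi(f)\le\zeta$ and $\tau(\Psi(f))\le h$. It remains to bound $\tau((f-\1)^2)$.

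\smallskip\noindent
\emph{Step 2: a lower bound for an entropy.}
Put
\[
F=\1+f,\qquad L=3N,\qquad \Phi(s)=s^2e^{-L/s},\qquad H=\Phi(F),\qquad p=\1_{(3,\infty)}(F).
\]
Functional calculus gives $p\le3\Psi(f)$, $Fp\le9\Psi(f)$ and $\tau(H(\1-p))\le9e^{-N}$. In particular $\tau((\EE_*H)p)=\tau(H\,\EE_*p)\le3\zeta\,\tau(H)$. Apply data processing to the measurement $\{p,\1-p\}$, and bound the binary entropy by $\ln2$. This yields
\begin{equation}\label{eq:low}
\bar D(H\Vert\EE_*H)\ge\bigl(\tau(H)-9e^{-N}\bigr)\ln\frac1{3\zeta}-\tau(H)\ln2 .
\end{equation}

\smallskip\noindent
\emph{Step 3: an upper bound for the same entropy.}
By \eqref{eq:pyth} and data processing, using that the expectations commute,
\[
\bar D(H\Vert\EE_*H)\le\sum_i\bar D(H\Vert\EE_iH)\le\sum_i\bar D\bigl(\Phi(F)\Vert\Phi(\EE_iF)\bigr).
\]
For $1\le s'\le s$ we have
\[
\ln\frac{\Phi(s)}{\Phi(s')}=2\ln\frac s{s'}+L\,\frac{s-s'}{ss'}\le\Bigl(2+\frac L{\sqrt s}\Bigr)\frac{s-s'}{\sqrt{ss'}} .
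\]
So Lemma~\ref{lem:compare} applies with $\varphi(s)=4\Phi(s)+L^2se^{-L/s}$. The function $se^{-L/s}$ is convex, and so is $\Phi(s)=(se^{-L/(2s)})^2$. Jensen's trace inequality therefore gives $\tau(\varphi(\EE_iF))\le\tau(\varphi(F))$. Also $\tau(Fe^{-L/F})\le3e^{-N}+9h$. Hence
\begin{equation}\label{eq:up}
\bar D(H\Vert\EE_*H)\le8mv\,\tau(H)+2mvL^2(3e^{-N}+9h).
\end{equation}

\smallskip\noindent
\emph{Conclusion.}
Since $\ln\frac1{3\zeta}=8mv+1+\ln2$, the inequalities \eqref{eq:low} and \eqref{eq:up} imply
\[
\tau(H)\le9(8mv+2)e^{-N}+2mvL^2(3e^{-N}+9h).
\]
Finally, $(f-\1)^2=F\Psi(f)\le L\Psi(f)+eH$, as one sees by separating $F\le L$ from $F>L$. Taking traces proves the second estimate.
\end{proof}

\subsection{An auxiliary state with a larger critical rate}\label{sec:lift}

In this subsection and the next, $\rho$ is a regular state with invertible density. We are given a trace-preserving conditional expectation $\EE$ on $\M$, extended by the identity on $\mathcal B(\HH)$, such that
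\begin{equation}\label{eq:dir}
\EE\rho_\M=\rho_\M,\qquad -a\rho_0\le\Delta\le a\rho_0,
\qquad\text{where }\rho_0=\EE\rho,\quad \Delta=\rho-\rho_0 .
\end{equation}
With $\theta,y,Q,\varrho$ as in Lemma~\ref{lem:crit}, put
\[
y_0=\EE y,\qquad x=y-y_0,\qquad A=\tr y_0^2,\qquad B=\tr x^2,\qquad \beta=B/Q .
\]
Since $\EE\theta=\theta$, we have $x=\theta^{-1/4}\Delta\theta^{-1/4}$ and $Q=A+B$. The operators $ay_0\pm x$ are positive. The trace of their product is therefore nonnegative, which gives $\beta\le a^2$. We assume that
\begin{equation}\label{eq:gain}
\beta\ln(1/a)\ge9a^2 .
\end{equation}
This forces $a\le e^{-9}$, and hence $v\le1.001a^2$.

Choose $\gamma<\frac12$ with $2\sqrt{\gamma(1-\gamma)}=a^2$; then $\gamma\le a^4/3$. Let $\Lambda=\operatorname{diag}(1-\gamma,\gamma)$, and let $\X,\Z$ be the Pauli matrices. Adjoin a qubit to the reference and define
\begin{equation}\label{eq:lift}
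\tilde\rho=\Lambda\ot\rho_0+\frac a2\,\X\ot\Delta
=\Lambda^{1/2}\bigl(\1\ot\rho_0+a^{-1}\X\ot\Delta\bigr)\Lambda^{1/2}.
\end{equation}
By \eqref{eq:dir} this is a regular state, with reference marginal $\Lambda\ot\rho_\M$.

\begin{lemma}\label{lem:lift}
One has $I_2(\tilde\rho)=I_2(\rho)$ and
\[
2R^\sharp(\tilde\rho)\ge2R^\sharp(\rho)+\beta\ln(1/a)-3a^2 .
\]
\end{lemma}

\begin{proof}
Direct multiplication gives
\begin{equation}\label{eq:ty}
\tilde y:=(\Lambda\ot\theta)^{-1/4}\tilde\rho\,(\Lambda\ot\theta)^{-1/4}=\Lambda^{1/2}\ot y_0+2^{-1/2}\,\X\ot x ,
\end{equation}
so $\tr\tilde y^2=A+B=\tr y^2$. This calculation is valid for every faithful $\sigma$. Hence $\rho$ and $\tilde\rho$ have the same $I_2$ and the same minimizers.

Put $\tilde\varrho=\tilde y^2/Q$. Its marginal without the qubit is $\varrho'=(y_0^2+x^2)/Q$. Its qubit marginal $\varrho''$ satisfies $\langle1|\varrho''|1\rangle\ge\beta/2$. We estimate the three terms in
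\[
D(\tilde\varrho\Vert\Lambda\ot\theta)=D(\tilde\varrho\Vert\1\ot\varrho')+D(\varrho'\Vert\theta)-\tr(\varrho''\ln\Lambda).
\]
By \eqref{eq:ty} and Cauchy--Schwarz, $\tr(\tilde\varrho^{1/2}(\1\ot\varrho'^{1/2}))\le\tr\Lambda^{1/2}=\sqrt{1+a^2}$. The relative entropy dominates the Petz divergence of order $\frac12$, so the first term is at least $-a^2$.

Next, $\EE\varrho'=\EE\varrho$. Data processing and \eqref{eq:pyth} give
\[
D(\varrho'\Vert\theta)\ge D(\varrho\Vert\theta)-D(\varrho\Vert\EE\varrho)
\ge D(\varrho\Vert\theta)-Q^{-1}\bar D(y^2\Vert y_0^2)\ge D(\varrho\Vert\theta)-4v .
\]
The last step is Lemma~\ref{lem:compare} with $\Phi(s)=s^2$ and $\varphi(s)=2s^2$. The third term is at least $\frac\beta2\ln(1/\gamma)\ge2\beta\ln(1/a)$. Now apply Lemma~\ref{lem:crit} to both states.
\end{proof}

On $m$ qubits, let $\Pi_u$ be the projection onto strings of Hamming weight $u$, and put
\[
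c_u=\gamma^u(1-\gamma)^{m-u},\qquad \pi_u=\tr(\Lambda^{\ot m}\Pi_u)=\binom mu c_u .
\]

\begin{lemma}\label{lem:weight}
The tests $\tilde Y_m$ of Lemma~\ref{lem:test} for $\tilde\rho$ can be chosen so that $\tilde Y_m\le\Pi_u$ for some $u=u(m)$ with $\pi_ue^{8mv}\le1$ for all large $m$.
\end{lemma}

\begin{proof}
Start from any tests satisfying \eqref{eq:test}. By the pinching inequality, some compression $\Pi_u\tilde Y_m\Pi_u$ retains a fraction $(m+1)^{-2}$ of the acceptance probability. Compression does not increase $q$, because $\Pi_u$ commutes with $\Lambda^{\ot m}$. So we may assume $\tilde Y_m\le\Pi_u$.

Cauchy--Schwarz and \eqref{eq:test} give
\[
\|\Pi_u\tilde y^{\ot m}\Pi_u\|_2^2\ge\frac{\tilde\rho^{\ot m}(\tilde Y_m)^2}{q(\tilde Y_m)}\ge Q^me^{-o(m)} .
\]
For $0<t<1$, let $\Theta=\operatorname{diag}(1,t)$. By \eqref{eq:ty}, $\tr(\Theta\tilde y\Theta\tilde y)\le A+tB$. Since $\Theta^{\ot m}=\sum_ut^u\Pi_u$, it follows that
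\[
t^{2u}\|\Pi_u\tilde y^{\ot m}\Pi_u\|_2^2\le(A+tB)^m\le Q^me^{-(1-t)\beta m}.
\]
Letting $m\to\infty$ and then $t\uparrow1$ shows that $\liminf2u/m\ge\beta$. Chernoff's bound gives $\pi_u\le a^{2u}e^{m\gamma/a^2}$. Hence, by \eqref{eq:gain},
\[
\limsup_m\tfrac1m\ln\pi_u\le-\beta\ln(1/a)+a^2/3<-8v .\qedhere
\]
\end{proof}

\subsection{A converse bound through the auxiliary state}

The next proposition bounds the error of a protocol for $\rho^{\ot n}$ using tests for a different state.

\begin{proposition}\label{prop:transfer}
Fix $r\ge0$. Consider a protocol for $\rho^{\ot n}$ with $\ell=\dim\LL\le e^{nr}$ and error $\eps$. Let $m\le n$ and $\kappa=\tilde\rho^{\ot m}\ot\rho^{\ot(n-m)}$. Let $0\le Y\le\Pi_u$ be a test for $\kappa$, where $\pi_ue^{8mv}\le1$. If $n\ge n_0(\rho,r)$, then
\[
\kappa(Y)\le Cn^7\bigl(\ell^2q(Y)+\eps^2+e^{-n^2/3}\bigr),
\]
where $C$ is an absolute constant.
\end{proposition}

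\begin{proof}
Put $\NN(\cdot)=U(\cdot\ot\eta)U^*$ and $\omega=\tr_\LL\NN(\rho_\HH^{\ot n})$, and restrict $\HH'$ to the support of $\omega$. Let
\[
\xi=\tr_\LL\NN(\rho^{\ot n}),\qquad \vartheta=\rho_\M^{\ot n}\ot\omega,\qquad N=n^2 .
\]
Replacing the optimal target by the marginal $\omega$ at most doubles the Bures distance, so $d_B(\xi,\vartheta)^2\le8\eps^2$.

\smallskip\noindent
\emph{Step 1: making the target tracial.}
The catalyst has unbounded dimension, so we need a pinching estimate that does not count eigenvalues. Put
\[
e_j=\1_{(e^{-j-1},e^{-j}]}(\vartheta),\qquad
\vartheta_0=\sum_{j\in\mathbb Z}e^{-j-1}e_j,\qquad
T=(\vartheta_0\vartheta^{-1})^{1/2},\qquad
\PP(\cdot)=\sum_je_j(\cdot)e_j .
\]
Then $e^{-1}\le T^2\le\1$. Let $Z_0=\NN(\kappa)$. By \eqref{eq:dim} and \eqref{eq:lift}, $Z_0\le e^{O(n)}\,\1\ot\vartheta\ot\1_\LL$. Here and below, $O(n)$ depends only on $\rho$ and $r$. Thus $Z_0=\vartheta^{1/2}W\vartheta^{1/2}$ with $\|W\|\le e^{O(n)}$. For $j<j'$,
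\[
\|e_jZ_0e_{j'}\|_1\le2^m\ell\,\tr(e_j\vartheta^{1/2})\,\|W\|\,e^{-j'/2}
\le e^{O(n)}\tr(e_j\vartheta)\,e^{-(j'-j)/2}.
\]
Let $\PP'$ be the pinching by the $N$ projections obtained by summing the $e_j$ over residue classes modulo $N$. Then
\[
Z_0\le N\PP'(Z_0),\qquad \|\PP'(Z_0)-\PP(Z_0)\|_1\le e^{O(n)-N/2}.
\]
Let $Y'$ be the compression of $U(Y\ot\1)U^*$ to the restricted space. Put
\[
Z=T\PP(Z_0)T,\qquad Y''=e^{-1}T^{-1}Y'T^{-1}.
\]
Then $0\le Y''\le\Pi_u$, and
\begin{equation}\label{eq:step1}
\kappa(Y)\le eN\tr(ZY'')+e^{O(n)-N/2},\qquad
\tr\bigl((\Lambda^{\ot m}\ot\vartheta_0\ot\1_\LL)Y''\bigr)\le\ell\,q(Y).
\end{equation}

\smallskip\noindent
\emph{Step 2: the likelihood ratio.}
Let $\A=\PP(\M^{\bar\ot n}\bar\ot\mathcal B(\HH'))$. The element $\vartheta_0$ is central in $\A$, so $\tau=\tr(\vartheta_0\,\cdot)$ is a trace on $\A$ with $\tau(\1)\le1$. Define $f\in\A_+$ by $T\PP(\xi)T=\vartheta_0f$. Monotonicity of the Bures distance gives
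\[
\tau(\Psi(f))\le2\tau\bigl((\sqrt f-\1)^2\bigr)=2d_B(\vartheta_0f,\vartheta_0)^2\le16\eps^2 .
\]
For $i\le m$, let $\EE_i$ be $\EE$ acting on the $i$th copy of $\M$. Its range contains $\vartheta$. It therefore commutes with $\PP$ and with multiplication by $T$ and $\vartheta_0$, and it restricts to a $\tau$-preserving expectation on $\A$. It also commutes with $\NN$, so \eqref{eq:dir} gives $(1-a)\EE_if\le f\le(1+a)\EE_if$. Let $G$ be the projection supplied by Lemma~\ref{lem:iso}.

\smallskip\noindent
\emph{Step 3: passing to the auxiliary state.}
For $S\subseteq\{1,\dots,m\}$, put $\EE_S=\prod_{i\in S}(\mathrm{id}-\EE_i)\prod_{i\notin S}\EE_i$. These maps are mutually orthogonal projections on $L^2(\A,\tau)$, and their sum is the identity. Let $\X^S$ be the product of $\X$ over the qubits in $S$. Expanding \eqref{eq:lift} gives
\[
\Pi_u(\tr_\LL Z)\Pi_u=c_u\vartheta_0\,g,\qquad
g=\sum_Sa^{-|S|}\,\Pi_u\X^S\Pi_u\ot\EE_Sf\ \ge0 .
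\]
Equip $\mathcal B(\operatorname{ran}\Pi_u)\ot\A$, whose unit is $\Pi_u$, with the trace $\tilde\tau=c_u\tr\ot\tau$. We have
\[
c_u\tr(\Pi_u\X^S\Pi_u\X^S)\le\tr\bigl((\Lambda^{1/2})^{\ot m}\X^S(\Lambda^{1/2})^{\ot m}\X^S\bigr)=a^{2|S|}.
\]
Write $\tilde G=\Pi_u\ot G$. Since $G$ lies in the range of every $\EE_i$, orthogonality of the $\EE_S$ yields
\begin{equation}\label{eq:good}
\tilde\tau\bigl((\tilde Gg\tilde G-\tilde G)^2\bigr)\le\tau\bigl((GfG-G)^2\bigr)\le Cn^5(\eps^2+e^{-N}).
\end{equation}
Only the term $S=\varnothing$ has nonzero trace over the qubits. Therefore
\begin{equation}\label{eq:bad}
\tilde\tau\bigl(g(\Pi_u-\tilde G)\bigr)=\pi_u\,\tau(f(\1-G))\le800\,\pi_ue^{8mv}\eps^2\le800\,\eps^2 .
\end{equation}

\smallskip\noindent
\emph{Step 4: applying the test.}
Let $p=\tilde G\,\1_{[0,2]}(\tilde Gg\tilde G)$. Since $s\le2(s-1)^2$ for $s\ge2$, the estimates \eqref{eq:good} and \eqref{eq:bad} give
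\[
\tr\bigl(Z(\Pi_u-p)\bigr)=\tilde\tau\bigl(g(\Pi_u-p)\bigr)\le Cn^5(\eps^2+e^{-N}).
\]
Also $pgp\le2\Pi_u$, so \eqref{eq:dim} gives $pZp\le2\ell\,\Lambda^{\ot m}\ot\vartheta_0\ot\1_\LL$. Finally, $0\le Y''\le\Pi_u$ implies $Y''\le2pY''p+2(\Pi_u-p)$. Together with the second part of \eqref{eq:step1}, these facts give
\[
\tr(ZY'')\le4\ell^2q(Y)+Cn^5(\eps^2+e^{-N}).
\]
The first part of \eqref{eq:step1} finishes the proof.
\end{proof}

\begin{proposition}\label{prop:key}
Let $\rho$ be a regular state with invertible density, and assume \eqref{eq:dir} and \eqref{eq:gain}. Then $E(\rho,r)=\El(\rho,r)$ whenever
\[
0\le2r<2R^\sharp(\rho)+\beta\ln(1/a)-3a^2 .
\]
\end{proposition}

\begin{proof}
Put $b=2R^\sharp(\rho)$ and $\tilde b=2R^\sharp(\tilde\rho)$. By (F1) and Lemma~\ref{lem:lift}, it suffices to prove $E\le r-\frac12I_2$ for $b\le2r<\tilde b$.

Choose $\lambda\in(0,1)$ with $b_\lambda=(1-\lambda)b+\lambda\tilde b>2r$, and let $m=\lfloor\lambda n\rfloor$. Take $Y=\tilde Y_m\ot Y_{n-m}$ from Lemmas~\ref{lem:weight} and~\ref{lem:test}. The two states have the same $I_2$, so
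\[
\kappa(Y)\ge e^{-n(b_\lambda-I_2)-o(n)},\qquad q(Y)\le\kappa(Y)\,e^{-nb_\lambda+o(n)} .
\]
In Proposition~\ref{prop:transfer}, the terms $\ell^2q(Y)$ and $e^{-n^2/3}$ are exponentially smaller than $\kappa(Y)$. Hence every protocol of cost at most $nr$ has $\eps^2\ge e^{-n(b_\lambda-I_2)-o(n)}$, with $o(n)$ independent of the protocol. Let $b_\lambda\downarrow2r$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

A given state need not admit an expectation satisfying \eqref{eq:dir} and \eqref{eq:gain}. We create one by enlarging the reference. For $J\ge2$, let $\rho^{(j)}$ be the state on $\M^{\bar\ot J}\bar\ot\mathcal B(\HH)$ in which the $j$th copy of $\M$ and $\HH$ are in the state $\rho$, and each other copy is independently in the state $\rho_\M$. Add a $J$-dimensional flag to the reference and put
\begin{equation}\label{eq:flag}
\rho^{[J]}=\frac1J\sum_{j=1}^J|j\rangle\langle j|\ot\rho^{(j)},\qquad \varpi=\rho_\M^{\ot J}\ot\rho_\HH .
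\end{equation}
The states $\rho$ and $\rho^{[J]}$ can be converted into each other by channels on the reference. They therefore have the same $E$, the same $I_\alpha$, and the same minimizers for $I_2$. The reference marginal of $\rho^{[J]}$ is $J^{-1}\1\ot\rho_\M^{\ot J}$. It is fixed by every trace-preserving expectation on the full matrix algebra of the flag.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $a=\exp(-10\mu^{-5}\nu^{-2})$, and choose $\phi$ with $\sin\phi=2\mu^2a$. Suppose first that $\rho$ is regular. Take $J=2$, so that
\[
\rho^{[2]}=\tfrac14\,\1\ot(\rho^{(1)}+\rho^{(2)})+\tfrac12\,\Z\ot W,\qquad W=\tfrac12(\rho^{(1)}-\rho^{(2)}).
\]
Let $\EE$ dephase the flag in the eigenbasis of $\cos\phi\,\Z+\sin\phi\,\X$. Then $\Z-\EE\Z=\sin\phi\,V$ for a self-adjoint unitary $V$, and
\[
\Delta=\rho^{[2]}-\EE\rho^{[2]}=\tfrac12\sin\phi\;V\ot W .
\]
The hypothesis gives $\pm W\le\varpi/(2\mu)$ and $\EE\rho^{[2]}\ge\frac\mu2\,\1\ot\varpi$. Hence $\pm\Delta\le a\,\EE\rho^{[2]}$, which is \eqref{eq:dir}.

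Tracing out the second copy of $\M$ shows that $\|W\|_1\ge\nu/2$. Thus $\|\Delta\|_1\ge\mu^2a\nu$. H\"older's inequality gives $B\ge\|\Delta\|_1^2$, and $Q\le\mu^{-1}$ because $\rho\le\mu^{-1}\bar\rho$. Therefore
\[
\beta\ge\mu^5\nu^2a^2,\qquad \beta\ln(1/a)\ge10a^2 .
\]
Proposition~\ref{prop:key} now gives $E=\El$ for $r<R^\sharp+3a^2$.

For general $\rho$, run this argument for the states $\rho_i$ of Lemma~\ref{lem:approx}, keeping $\mu$ and $a$ fixed. For large $i$ it gives $\beta\ln(1/a)\ge9a^2$. Hence $E(\rho_i,r)=\El(\rho_i,r)$ for $r<R^\sharp(\rho_i)+3a^2$. If $r\le R^\sharp(\rho)+a^2$, it follows that
\[
E(\rho,r)\le\lim_i\El(\rho_i,r)=\El(\rho,r).
\]
The opposite inequality is (F1).
\end{proof}

\section{Weakly correlated states}\label{sec:weak}

Let $R^*(\rho)$ be the supremum of all $R$ such that $E(\rho,r)=\El(\rho,r)$ for $0\le r\le R$. Near a product state, $R^*$ has a larger order of magnitude than $R^\sharp$.

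\begin{theorem}\label{thm:weak}
Let $\M$ be any von Neumann algebra, let $\HH$ be finite-dimensional, and let $\rho\ne\bar\rho$. Put $\rho_\delta=(1-\delta)\bar\rho+\delta\rho$ and $I=I_2(\rho_\delta)$. As $\delta\downarrow0$, one has $I\asymp\delta^2$ and $R^\sharp(\rho_\delta)=O(I)$, while
\[
R^*(\rho_\delta)\ge\bigl(\tfrac14-o(1)\bigr)I\ln(1/I).
\]
If $\rho_\HH$ is maximally mixed, then also
\[
R^*(\rho_\delta)\le\bigl(\tfrac12+o(1)\bigr)I\ln(1/I).
\]
\end{theorem}

We first control the minimizer in $I_2$.

\begin{lemma}\label{lem:opt}
Let $\rho$ be regular, with $\pm(\rho-\bar\rho)\le a_0\bar\rho$. Write $Q_2(\rho\Vert\bar\rho)=1+B_0$. Let $\sigma$ attain the minimum in $I_2$, and put $A_0=Q_2(\rho_\HH\Vert\sigma)$. Then
\[
1+B_0-a_0^4\le e^{I_2}\le1+B_0\le1+a_0^2,\qquad A_0\le1+4a_0^4 .
\]
\end{lemma}

\begin{proof}
Put $\Delta_0=\rho-\bar\rho$, $W=\bar\rho^{-1/2}\Delta_0\bar\rho^{-1/2}$ and $\theta=\rho_\M\ot\sigma$. Then $\|W\|\le a_0$, and
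\[
B_0=\tr(\Delta_0W)=\tr(\bar\rho^{1/2}W\bar\rho^{1/2}W)\le a_0^2 .
\]
Let $z=\|\sigma^{1/2}-\rho_\HH^{1/2}\|_2$. We have $z^2\le D(\rho_\HH\Vert\sigma)\le A_0-1$. Since $\tr_\M\Delta_0=0$,
\begin{align*}
1+B_0\ge e^{I_2}&=A_0+\|\theta^{-1/4}\Delta_0\theta^{-1/4}\|_2^2\\
&\ge A_0+2\tr(\Delta_0W)-\tr(\theta^{1/2}W\theta^{1/2}W)\\
&\ge A_0+B_0-2a_0^2z\ \ge\ A_0+B_0-2a_0^2\sqrt{A_0-1}.
\end{align*}
The remaining claims follow from this chain.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
\emph{Step 1: orders of magnitude.}
We have $\pm(\rho_\delta-\bar\rho)\le a_0\bar\rho$ with $a_0=c\delta$ for a constant $c$. Pinsker's inequality and Lemmas~\ref{lem:approx} and~\ref{lem:opt} give $I\asymp\delta^2$ and $B_0=I+O(\delta^4)$, where now $1+B_0=Q_2(\rho_\delta\Vert\bar\rho)$.

The states $\rho_\delta$ and $\bar\rho$ are mixtures of the two states $\bar\rho\pm(\rho_\delta-\bar\rho)/a_0$, with weights $\frac12(1\pm a_0)$ and $\frac12$ respectively. Data processing gives $Q_3(\rho_\delta\Vert\bar\rho)\le1+3a_0^2$. By convexity, $2R^\sharp\le\psi(2)\le3a_0^2$.

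\smallskip\noindent
\emph{Step 2: the lower bound on $R^*$.}
Fix $J$ and suppose first that $\rho_\delta$ is regular. Form \eqref{eq:flag} from $\rho_\delta$, and let $\EE$ be the normalized trace on the flag. Then \eqref{eq:dir} holds with $a=2a_0/(1-a_0)$.

The $J$ perturbations $\rho_\delta^{(j)}-\varpi$ are mutually orthogonal in the quadratic form defining $Q_2$. Each has squared norm $e^I-A_0$. Subtracting their mean and using Lemma~\ref{lem:opt} gives
\[
\beta=(1-1/J)\,(1-A_0e^{-I})=(1-1/J)\,I+O(a_0^4).
\]
Thus \eqref{eq:gain} holds for small $\delta$. Proposition~\ref{prop:key} gives $E=\El$ for
\[
2r\le(1-1/J)\,I\ln(1/\delta)-O(\delta^2).
\]
The error terms are controlled by $a_0$ alone, so Lemma~\ref{lem:approx} extends this to every $\M$. Since $\ln(1/\delta)\sim\frac12\ln(1/I)$ and $J$ is arbitrary, the lower bound follows.

\smallskip\noindent
\emph{Step 3: the upper bound on $R^*$.}
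We use a Gilbert--Varshamov type of expurgation. Let $\rho_\HH=\1/d$ and expand
\[
\rho_\delta=\sum_{c\in\mathbb Z_d^2}\varphi_c\ot W_c/d
\]
in the Weyl operators $W_c$. Put $g(c)=\|\rho_\M^{-1/4}\varphi_c\,\rho_\M^{-1/4}\|_2^2$, using Haagerup's $L^2$-space if $\M$ has no trace. Then $g(0)=1$ and $\sum_{c\ne0}g(c)=B_0$. Extend $g$ multiplicatively to $(\mathbb Z_d^2)^n$.

Take a maximally mixed copy of $\HH^{\ot n}$ as catalyst. The Bell basis is indexed by $t\in(\mathbb Z_d^2)^n$, and $W_c\ot\1$ maps the vector $t$ to the vector $t+c$, up to a phase. Given a colouring $\chi$ of the indices with $M$ colours, dephase by the colour classes. Compare the output with $\rho_\M^{\ot n}$ tensored with the maximally mixed state. The inequality $P^2\le Q_2-1$ and orthogonality of the different shifts give
\[
\eps^2\le\sum_{c\ne0}g(c)\Pr_t[\chi(t)=\chi(t+c)],
\]
where $t$ is uniform.

Fix $z\in(1,2)$ and put $w=zB_0$. Suppose that $2r>w\ln(ed^2/w)$, and take $M=\lfloor e^{2nr}\rfloor$. For large $n$, a Hamming ball of radius $wn$ has at most $M/2$ points. Colour the points one after another, each time choosing uniformly among the colours not yet used within distance $wn$. Points within that distance never share a colour, and any other pair does so with probability at most $2/M$. Some colouring therefore satisfies
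\[
\eps^2\le\frac2M\sum_{j>wn}\binom njB_0^j\le\frac2M\,z^{-wn}(1+zB_0)^n .
\]
By (F3), $E(\rho_\delta,r)\ge r-\frac12B_0\,z(1-\ln z)$. Since $z(1-\ln z)<1$ and $B_0\sim I$, this exceeds $r-\frac12I=\El(\rho_\delta,r)$ for small $\delta$. Hence $2R^*\le w\ln(ed^2/w)$. Let $\delta\downarrow0$ and then $z\downarrow1$.
\end{proof}

\section{Uncomputability of the reliability function}\label{sec:uncomp}

In this section both systems are finite-dimensional.

\begin{theorem}\label{thm:uncomp}
Consider triples $(\rho,r,t)$ in which $\rho$ is a bipartite density matrix with rational entries and $r,t$ are rational. The set of triples with $E(\rho,r)<t$ is not recursively enumerable. Moreover, no algorithm approximates $E(\rho,r)$ within additive error $1$ on all such inputs for which it is finite.
\end{theorem}

In particular, no computable sequence of upper bounds converges to $E$ for all states and rates.

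In the $3$-colouring game of a graph, each of two players receives a vertex and returns a colour. The colours must agree on equal vertices and differ on adjacent vertices. We use the following consequence of $\mathrm{MIP}^*=\mathrm{RE}$ \cite{JNVWY} and of the reduction from synchronous games to colouring games \cite{Harris}. There is a computable map from Turing machines to finite nonempty graphs $\Gamma$ with these properties.
\begin{itemize}
\item[(H)] If the machine halts, there are projective measurements $\{P^w_\alpha\}_{\alpha\in\mathbb Z_3}$ on a finite-dimensional space, one for each vertex $w$, with $P^w_\alpha P^{w'}_\alpha=0$ for adjacent $w,w'$.
\item[(N)] If the machine does not halt, no sequence of finite-dimensional entangled strategies for the $3$-colouring game of $\Gamma$ has all its losing probabilities tending to zero.
\end{itemize}

\subsection{States associated with a graph}

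Let $\mathcal Q$ consist of two copies of each vertex of $\Gamma$. Put $k=|\mathcal Q|$, $\mathcal V=\mathcal Q\times\mathbb Z_3$ and $d=3k$. Call $(x,\alpha)$ and $(x',\alpha')$ \emph{compatible} if $x\ne x'$ and the colours $\alpha,\alpha'$ win the game on the underlying vertices. Let $C_{uu'}$ be $1$ for compatible pairs and $0$ otherwise. For rational $\delta\in(0,1)$, define
\[
\rho_{\Gamma,\delta}=\frac1d\sum_{u,u'\in\mathcal V}G_{uu'}\,|u\rangle\langle u'|\ot|u\rangle\langle u'|,
\qquad G_{uu}=1,\qquad G_{uu'}=\frac{\delta^{C_{uu'}}}d\quad(u\ne u').
\]
This is a state because $G$ is diagonally dominant. We also define
\[
\mathsf m(\Gamma)=\sup\Bigl\{\sum_{u,u'}C_{uu'}\tr(Y_uY_{u'}):\ Y_u\ge0,\ \tr\Bigl(\sum_uY_u\Bigr)^2=1\Bigr\},
\]
where the matrices may have any size. This is the Motzkin--Straus program \cite{MS} over the completely positive semidefinite cone studied in \cite{LP}.

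\begin{lemma}\label{lem:ms}
In case \textup{(N)}, one has $\mathsf m(\Gamma)<1-1/k$.
\end{lemma}

\begin{proof}
Put $Y_x=\sum_\alpha Y_{(x,\alpha)}$ and $Y=\sum_xY_x$. Call a pair \emph{losing} if it is incompatible and its $\mathcal Q$-components differ. Then
\[
1-\sum_{u,u'}C_{uu'}\tr(Y_uY_{u'})=\frac1k+\sum_x\|Y_x-Y/k\|_2^2+\sum_{\text{losing}}\tr(Y_uY_{u'}).
\]
Thus $\mathsf m(\Gamma)\le1-1/k$. If equality holds, both sums on the right tend to zero along a maximizing sequence.

Choose measurements $\{M_{(x,\alpha)}\}_\alpha$ with $Y_{(x,\alpha)}=Y_x^{1/2}M_{(x,\alpha)}Y_x^{1/2}$. The inequality $\|S^{1/2}-S'^{1/2}\|_4^2\le\|S-S'\|_2$ for positive matrices \cite{Ando}, together with H\"older's inequality, shows that $\|Y_x^{1/2}Y_{x'}^{1/2}-Y/k\|_2\to0$. Hence $\tr(M_uYM_{u'}Y)\to0$ for every losing pair.

This trace is the expectation of $M_u\ot M_{u'}^{\mathsf T}$ in the unit vector whose coefficient matrix is $Y$. Let the first player measure according to the first copies of the vertices. Let the second use the transposed measurements of the second copies. All losing probabilities then tend to zero, contradicting (N).
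\end{proof}

\subsection{Bounds on the exponent}

Put $N=d^n$. For strings $u,u'\in\mathcal V^n$, write $G_{uu'}=\prod_iG_{u_iu_i'}$ and $C(u,u')=\sum_iC_{u_iu_i'}$.

\begin{proposition}\label{prop:sound}
If $0\le r<\ln d$, then $E(\rho_{\Gamma,\delta},r)\le\mathsf m(\Gamma)\ln(1/\delta)+5\ln d$.
\end{proposition}

\begin{proof}
Otherwise there is $\mathsf m'>\mathsf m(\Gamma)$ such that, for infinitely many $n$, some protocol of cost at most $nr$ has error $\eps\le N^{-5}\delta^{n\mathsf m'}$. Let $\mathcal T$ be its channel from $\HH^{\ot n}$ to $\HH'$. A Stinespring dilation gives operators $K_u$ with
\[
T_{uu'}:=\mathcal T(|u\rangle\langle u'|)=K_uK_{u'}^*.
\]
Put $\omega=N^{-1}\sum_uT_{uu}$. The output is within trace norm $2\eps$ of $N^{-1}\1\ot\omega'$ for some state $\omega'$. Since $G_{uu'}\ge N^{-1}\delta^{C(u,u')}$, inspection of the matrix blocks gives
\[
\|T_{uu'}\|_1\le2\eps N^2\delta^{-C(u,u')}\quad(u\ne u'),\qquad \|T_{uu}-\omega\|_1\le4\eps N .
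\]

Define $X_u=K_u^*\omega^{-1/2}K_u\ge0$, with the inverse taken on the support, and
\[
w(u,u')=\tr(X_uX_{u'})=\tr(\omega^{-1/2}T_{uu'}\omega^{-1/2}T_{u'u})\ge0 .
\]
From $T_{uu}\le N\omega$ we get $\|\omega^{-1/2}T_{uu'}\omega^{-1/2}\|\le N$. Consequently $w(u,u)\le5$, and $w(u,u')\le2N^{-2}$ whenever $u\ne u'$ and $C(u,u')\le n\mathsf m'$. So the pairs with $C(u,u')\le n\mathsf m'$ have total weight at most $7N$.

Let $\xi$ be the Choi state of $\mathcal T$. Before $\LL$ is discarded, the mutual information is $2\ln N$, and discarding $\LL$ lowers it by at most $2nr$. Since $D_2\ge D$,
\[
\sum_{u,u'}w(u,u')=N\,Q_2(\xi\Vert N^{-1}\1\ot\omega)\ge Ne^{2n(\ln d-r)} .
\]
The $w$-average of $C(u,u')/n$ is therefore at least $\mathsf m'-o(1)$.

On the other hand, fix a coordinate $i$ and put $Y_s=\sum_{u:u_i=s}X_u$ for $s\in\mathcal V$. The definition of $\mathsf m(\Gamma)$ shows that the $w$-average of $C_{u_iu_i'}$ is at most $\mathsf m(\Gamma)$. Averaging over $i$, as in Plotkin's bound, gives a contradiction.
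\end{proof}

\begin{proposition}\label{prop:complete}
In case \textup{(H)}, let $0<\lambda<1-1/k$ and $r>\ln d-(1-1/k-\lambda)^2$. Then
\[
E(\rho_{\Gamma,\delta},r)\ge\lambda\ln(1/\delta)-4\ln d .
\]
\end{proposition}

\begin{proof}
If $x$ is a copy of the vertex $w$, put $P_{(x,\alpha)}=P^w_\alpha$. For $u=(x,\alpha)$ and $j\in\mathbb Z_3$, write $u+j=(x,\alpha+j)$. Then $P_{u+j}P_{u'+j}=0$ for distinct incompatible $u,u'$. For each copy of $\HH$, take a maximally mixed catalyst on the space of these projections. Perform three operations.

First, dephase each copy by the three projections $\sum_u|u\rangle\langle u|\ot P_{u+j}$. This sends
\[
|u\rangle\langle u'|\ot\1\ \longmapsto\ |u\rangle\langle u'|\ot\sum_jP_{u+j}P_{u'+j}.
\]
The last factor equals $\1$ if $u=u'$, vanishes for distinct incompatible pairs, and always has norm at most $3$.

Second, colour $\mathcal Q^n$ greedily so that distinct strings within Hamming distance $\lambda n$ get different colours, and dephase by the colour classes. By Hoeffding's bound on the size of a ball, $k^n\exp(-2n(1-1/k-\lambda)^2)$ colours suffice. Any surviving pair of strings $u\ne u'$ is now compatible in more than $\lambda n$ coordinates. It therefore has $G_{uu'}\le\delta^{\lambda n}$.

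Third, apply a uniformly random cyclic shift to the $N$ basis vectors of $\HH^{\ot n}$. The terms with $u=u'$ become the maximally mixed state $\vartheta$ of the reference, $\HH^{\ot n}$ and the catalyst. Summing the norms of the other terms, of which there are at most $N^2$, shows that the output is $\vartheta(\1+Z)$ with $\|Z\|\le N^4\delta^{\lambda n}$. Since $P^2\le Q_2-1\le\|Z\|^2$, the error is at most $N^4\delta^{\lambda n}$.

The composition is a uniform mixture of at most $N^2\exp(-2n(1-1/k-\lambda)^2)$ unitaries. Apply (F3).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:uncomp}}

\begin{proof}
Given a Turing machine, compute $\Gamma$. Call a tuple of rationals $(\lambda,\delta,r,t)$ \emph{admissible} if $0<\lambda<1-1/k$, $0<\delta<1$, and
\[
\ln d-(1-1/k-\lambda)^2<r<\ln d,\qquad t<\lambda\ln(1/\delta)-4\ln d .
\]
The admissible tuples can be enumerated. For each of them, $E(\rho_{\Gamma,\delta},r)$ is finite by Proposition~\ref{prop:sound}.

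If the machine halts, Proposition~\ref{prop:complete} gives $E(\rho_{\Gamma,\delta},r)>t$ for every admissible tuple. If it does not halt, Lemma~\ref{lem:ms} allows us to choose $\lambda>\mathsf m(\Gamma)$. For small enough $\delta$, Proposition~\ref{prop:sound} then gives an admissible tuple with $E(\rho_{\Gamma,\delta},r)<t-2$.

An enumeration of the true inequalities $E<t$ would therefore let us enumerate the non-halting machines. So would an algorithm with additive error $1$: search for an admissible tuple on which its output is below $t-1$. The non-halting machines cannot be enumerated, which proves both assertions.
\end{proof}

\begin{remark}
We have not determined $R^*(\rho)$. The factor of two in Theorem~\ref{thm:weak} parallels the gap between the Hamming and Gilbert--Varshamov bounds for codes of high rate. We also do not know exactly which states outside the hypothesis of Theorem~\ref{thm:main} satisfy $R^*>R^\sharp$.
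\end{remark}

\end{document}
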